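\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wtH}{\mathrm{wt}_H}
\newcommand{\wtl}{\mathrm{wt}_\lambda}
\newcommand{\dH}{d_H}
\newcommand{\dl}{d_\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\clin}{c_{\mathrm{lin}}}

\title[Codes of even distance and the sphere-packing bound]{Nonbinary linear codes and stabilizer codes of even distance miss the sphere-packing bound by a power of the length}
\author{Claude}
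\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the sphere-packing bound, a $q$-ary code of length $n$ and fixed minimum distance $2t+2$ has redundancy at least $t\log_q n-O(1)$. Extended BCH codes attain the coefficient $t$ when $q=2$. For linear codes with $q\ge3$ the cap set theorem excludes it when $t=1$, and the question was open for every $t\ge2$. We prove that it is never attained. For every prime $p$ and every $t\ge1$ we give an explicit constant $\kappa(p,t)>t$ such that every additive code of minimum distance at least $2t+2$ over a field of characteristic $p$ with $q\ge3$ elements has redundancy at least $\kappa(p,t)\log_q(n/4t)$. The proof separates the coordinates of a word that lie in a subfield from those that do not. This produces a large diagonal system of syndromes, whose size we bound by the polynomial method with unequal degree thresholds. The same coefficient is valid for quantum stabilizer codes, pure or impure, including qubit codes. A smaller coefficient, still larger than $t$, is valid for additive codes over every abelian group with at least three elements.
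\end{abstract}
\maketitle

\section{Introduction}

Codes that correct a fixed number $t$ of errors and detect one more are a standard way of protecting stored data, and the same requirement arises in quantum memories. Such a code has minimum distance $2t+2$. The first question about it is how many check symbols it needs when its length grows.

For linear codes the answer is measured by the \emph{redundancy coefficient}
\[
\clin(q,d):=\liminf_{n\to\infty}\frac{\min\{n-k:\text{there is an }[n,k,\ge d]_q\text{ code}\}}{\log_q n}.
\]
The sphere-packing (Hamming) bound gives
\begin{equation}\label{eq:hamming}
\clin(q,d)\ge\lfloor(d-1)/2\rfloor ,
\end{equation}
and BCH codes show that equality holds for $q=2$ and all $d\ge3$~\cite{MS}. In particular, in the binary case one passes from distance $2t+1$ to distance $2t+2$ with a single parity check.

Much less is known for $q\ge3$; we refer to~\cite[Section~II]{YD} for the history. Equality holds in~\eqref{eq:hamming} for $d=3$, and for $d=5$ when $q\in\{3,4\}$ (see~\cite{DZ} for $q=4$). Dumer~\cite{Dumer} constructed linear codes with coefficient $7/3$ for $d=5$ and $3$ for $d=6$. Yekhanin and Dumer~\cite{YD} obtained $d-3+1/(d-2)$ in characteristic larger than $d-3$. Very recently, Yekhanin~\cite{Yek} constructed \emph{nonlinear} codes with coefficient $d-3$ over every alphabet, which matches the sphere-packing bound for $d=4$ and $d=5$.

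On the side of lower bounds, to our knowledge the coefficient in~\eqref{eq:hamming} has been improved only for $d=4$. There it follows from the cap set theorem of Ellenberg and Gijswijt~\cite{EG}, which builds on the work of Croot, Lev and Pach~\cite{CLP}. Bennett~\cite{Bennett} applied their method to larger distances, in the language of generalized caps, but Tait and Won~\cite{TW} showed that a counting argument of sphere-packing type is stronger in those cases. The closest result to ours is due to Haymaker, Tait and Timmons~\cite{HTT}. Using a sparse removal theorem of Conlon, Fox, Sudakov and Zhao~\cite{CFSZ}, they proved that, for odd $q\ge7$, every $[n,k,6]_q$ code satisfies
\begin{equation}\label{eq:HTT}
n-k\ge2\log_qn+\omega(1),
\end{equation}
where $\omega(1)$ tends to infinity with $n$. This does not change the coefficient. Thus it remained open, for every $q\ge3$ and every $t\ge2$, whether $\clin(q,2t+2)=t$.

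We answer this question in the negative in all cases. We use the language of the subfield metric of Grassl, Horlemann and Weger~\cite{GHW}, which separates the entries of a word over $\F_{q^m}$ that lie in $\F_q$ (\emph{base} entries) from the others (\emph{roof} entries). Galindo, Hernando, Ruano and San-Jos\'e~\cite{GHRS} bound this distance from below by a dichotomy. Either $c-c^q\ne0$, and then its support is the set of roof positions of $c$, or $c$ lies in the subfield subcode. They also introduce the least weight $W_r(C)$ of a codeword with exactly $r$ roof entries. A similar dichotomy appears in Proposition~\ref{prop:subfield}, a step in proving that a code cannot be too large. We build three families of words in which many base positions provide the size and a single roof position forces a diagonal structure. Over a prime field there is no proper subfield, and similar families are checked by hand.

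The three families have very different sizes. Two of them have about $n^t$ elements, so their syndromes nearly fill the syndrome space of a code that is close to the sphere-packing bound. The third has only about $n$ elements. That is still enough to support a function orthogonal to all polynomials of small, but linearly growing, degree, and this is the source of the gain. The polynomial argument is a variant of those in~\cite{CLP,EG,Tao,BCC}. Treating the three directions of a tensor unequally is also a known device, see~\cite{CVZ}.

Our main result is Theorem~\ref{thm:main}. It shows that an additive code $C\subseteq\F_{q^m}^n$ of characteristic $p$ has index at least $(n/4t)^{\kappa(p,t)}$ as soon as its subfield subcode has distance at least $2t+1$ and $W_2(C)\ge2t+2$. The constant $\kappa(p,t)$ is explicit and larger than $t$. We deduce (Corollary~\ref{cor:hamming}) that
\[
\clin(q,2t+2)\ \ge\ \kappa(p,t)\ \ge\ t+\frac{1}{50(p-1)^2\,t\,\ln p\,\ln^2(8t)}\qquad\text{for all }q=p^h\ge3,\ t\ge1 .
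\]
For $t=2$ this replaces the term $\omega(1)$ in~\eqref{eq:HTT} by a positive multiple of $\log n$, for every $q\ge3$. The case $t=1$ is the known bound for caps and tri-colored sum-free sets~\cite{EG,BCC}, and we claim no novelty for it.

Theorem~\ref{thm:groups} shows that the binary alphabet is the only abelian group over which additive codes of even distance attain the sphere-packing coefficient. Theorem~\ref{thm:quantum} proves that every $[[n,k,2t+2]]_q$ stabilizer code satisfies $n-k\ge\kappa(p,t)\log_qn-O(1)$, whereas the quantum Hamming bound has coefficient $t$. Here $q=2$ is allowed and the code need not be pure. We do not determine the exact coefficients, and we obtain nothing new for odd distances.

Section~\ref{sec:prelim} fixes the notation and defines $\kappa(p,t)$. Section~\ref{sec:bound} contains the general bound. Section~\ref{sec:hamming} applies it in the Hamming metric and extends it to other alphabets. Section~\ref{sec:quantum} treats stabilizer codes, gives numerical values and discusses the limits of the results.

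\section{Preliminaries}\label{sec:prelim}

In what follows $p$ is a prime, $q$ is a power of $p$ and $t\ge1$ is an integer. An \emph{additive code} over a finite abelian group $V$ is a subgroup $C$ of $V^n$. Its \emph{index} is $N(C):=|V|^n/|C|$, the order of the group of syndromes $V^n/C$. An additive code over $\F_q$ is an $\F_p$-subspace of $\F_q^n$, and a linear $[n,k]_q$ code has index $q^{n-k}$. We write $\wtH$ and $\dH$ for the Hamming weight and the minimum distance, and $\eps_1,\dots,\eps_n$ for the unit vectors. The minimum of an empty set is $\infty$.

Let $m\ge2$ and $c\in\F_{q^m}^n$. The \emph{roof weight} of $c$ is $\rho(c):=\#\{i:c_i\notin\F_q\}$. Since $\F_q$ is the set of solutions of $x^q=x$, we have
\begin{equation}\label{eq:roof}
\rho(c)=\wtH(c-c^q),
\end{equation}
where the power is taken in each coordinate. Following~\cite{GHRS}, for an additive code $C\subseteq\F_{q^m}^n$ we set
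\[
C_q:=C\cap\F_q^n,\qquad W_2(C):=\min\{\wtH(c):c\in C,\ \rho(c)=2\}.
\]
For $\lambda\ge1$, the \emph{$\lambda$-subfield weight} of~\cite{GHW} is $\wtl(c)=\wtH(c)+(\lambda-1)\rho(c)$, and $\dl(C)$ is its minimum on $C\setminus\{0\}$. The value $\lambda=1$ gives the Hamming metric.

We use two forms of Hoeffding's inequality~\cite{Hoeffding}. If a random variable $\xi$ takes values in an interval of length $L$, then
\begin{equation}\label{eq:hoeff1}
\mathbb{E}\,e^{s(\xi-\mathbb{E}\xi)}\le e^{s^2L^2/8}\qquad\text{for all real }s.
\end{equation}
If $\xi$ is a sum of independent variables with values in intervals of lengths $L_1,\dots,L_r$, then
\begin{equation}\label{eq:hoeff2}
\Pr(\xi\le\mathbb{E}\xi-y)\le\exp\Big(-2y^2\big/\textstyle\sum_kL_k^2\Big)\qquad\text{for all }y\ge0.
\end{equation}

\begin{definition}\label{def:kappa}
For $x>0$ we set
\[
H_p(x):=\inf_{0<z\le1}\log_p\frac{1+z+\dots+z^{p-1}}{z^x},
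\]
and we define
\[
\kappa(p,t):=\sup_{0<x<p-1}\ \min\left\{\frac1{H_p(x)},\ \frac{t}{H_p\big((p-1-x)/2\big)}\right\}.
\]
\end{definition}

The quotient inside the logarithm is continuous, is larger than $1$ on $(0,1]$, equals $p$ at $z=1$, and tends to infinity as $z\to0$. Hence $0<H_p(x)\le1$. For $x\le1/2$, $H_2(x)$ is the binary entropy of $x$.

\begin{lemma}\label{lem:kappa}
Let $x_t:=1/(5t\ln(8t))$. Then $H_p(x_t)\le1/(2t)$, and
\[
\kappa(p,t)\ \ge\ t+\frac{1}{50(p-1)^2\,t\,\ln p\,\ln^2(8t)}\ >\ t .
\]
\end{lemma}
\begin{proof}
Write $x=x_t$, so that $0<x<1/10$. Taking $z=1/(8t)$ in the definition of $H_p$ and using $-\ln(1-z)\le z/(1-z)$, we get
\[
H_p(x)\ln p\le x\ln(8t)-\ln(1-z)\le\frac1{5t}+\frac1{7t}=\frac{12}{35t}<\frac{\ln2}{2t}.
\]
This proves the first claim.

Next, let $y=(p-1-x)/2$ and let $\xi$ be uniform on $\{0,\dots,p-1\}$. For $z=e^{-s}$ with $s\ge0$, Inequality~\eqref{eq:hoeff1} gives
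\[
\frac{1+z+\dots+z^{p-1}}{z^y}=p\,e^{-sx/2}\,\mathbb{E}\,e^{-s(\xi-\mathbb{E}\xi)}\le p\exp\Big(-\frac{sx}2+\frac{s^2(p-1)^2}8\Big).
\]
The choice $s=2x/(p-1)^2$ yields $H_p(y)\le1-\eta$, where $\eta=x^2/(2(p-1)^2\ln p)<1$. Therefore
\[
\kappa(p,t)\ge\min\{2t,\ t/(1-\eta)\}\ge t+t\eta,
\]
which is the stated bound.
\end{proof}

\section{A lower bound for the index of an additive code}\label{sec:bound}

We first extract a combinatorial configuration from a code, then bound the size of such configurations, and finally combine the two steps.

\subsection{Diagonal systems of syndromes}

\begin{definition}
Let $G$ be an abelian group and let $I,J$ be sets with $a\ge1$ and $b\ge1$ elements. A \emph{diagonal system of type $(a,b)$} in $G$ consists of elements $u_{i,j},v_{i,j},w_i\in G$, for $i\in I$ and $j\in J$, such that
\[
u_{i,j}+v_{i',j'}+w_{i''}=0\quad\Longleftrightarrow\quad i=i'=i''\ \text{ and }\ j=j'.
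\]
\end{definition}

For $b=1$ this is a tri-colored sum-free set in the sense of~\cite{BCC}.

Assume that $n\ge t$ and set $a=\lfloor n/t\rfloor$. Choose pairwise disjoint sets of coordinates $I,I_1,\dots,I_{t-1}$, each with $a$ elements. Let $J=I_1\times\dots\times I_{t-1}$ and
\[
z_j:=\eps_{j_1}+\dots+\eps_{j_{t-1}}\qquad\text{for }j=(j_1,\dots,j_{t-1})\in J.
\]
When $t=1$, the set $J$ has one element and $z_j=0$. In all cases $J$ has $a^{t-1}$ elements, and the words $z_j$ are pairwise distinct, have weight $t-1$ and vanish on $I$.

\begin{proposition}\label{prop:subfield}
Let $m\ge2$ and let $C\subseteq\F_{q^m}^n$ be an additive code with $\dH(C_q)\ge2t+1$ and $W_2(C)\ge2t+2$. Then $\F_{q^m}^n/C$ contains a diagonal system of type $(a,a^{t-1})$.
\end{proposition}
\begin{proof}
Fix $\varpi\in\F_{q^m}\setminus\F_q$ and consider the classes modulo $C$ of
\[
u_{i,j}=\varpi\eps_i+z_j,\qquad v_{i,j}=-(\varpi+1)\eps_i-z_j,\qquad w_i=\eps_i .
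\]
Let $c=u_{i,j}+v_{i',j'}+w_{i''}$. If $i=i'=i''$ and $j=j'$, then $c=0$. Conversely, suppose that $c\in C$. We have
\[
\wtH(c)\le3+2(t-1)=2t+1,\qquad c-c^q=(\varpi-\varpi^q)(\eps_i-\eps_{i'}).
\]
If $c-c^q\ne0$, then $i\ne i'$ and $\rho(c)=2$ by~\eqref{eq:roof}. This contradicts $W_2(C)\ge2t+2$. Hence $c-c^q=0$, so $i=i'$ and
\[
c=(\eps_{i''}-\eps_i)+(z_j-z_{j'})
\]
is a word of $C_q$ of weight at most $2t$. It must be zero. The two brackets have disjoint supports, so $i''=i$ and $j=j'$.
\end{proof}

For cyclic alphabets, and in particular for prime fields, we have the following substitute.

\begin{proposition}\label{prop:cyclic}
Let $s\ge3$ and let $C\subseteq(\Z/s\Z)^n$ be an additive code with $\dH(C)\ge2t+2$. Then $(\Z/s\Z)^n/C$ contains a diagonal system of type $(a,a^{t-1})$.
\end{proposition}
\begin{proof}
Take the classes of $u_{i,j}=\eps_i+z_j$, $v_{i,j}=\eps_i-z_j$ and $w_i=-2\eps_i$. The word
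\[
u_{i,j}+v_{i',j'}+w_{i''}=(\eps_i+\eps_{i'}-2\eps_{i''})+(z_j-z_{j'})
\]
has weight at most $2t+1$. It therefore lies in $C$ if and only if both brackets vanish. The second one vanishes exactly when $j=j'$. As for the first one, if $i\ne i'$, then one of these two indices differs from $i''$ and the corresponding entry is $1$. If $i=i'\ne i''$, then the entry at $i$ is $2\ne0$. So the first bracket vanishes exactly when $i=i'=i''$.
\end{proof}

\subsection{The size of a diagonal system}

A polynomial over $\F_p$ is \emph{reduced} if each variable occurs with exponent at most $p-1$. We allow the variables to have weights, although weights other than $1$ will be needed only in Subsection~\ref{subsec:groups}.

\begin{definition}\label{def:chart}
A \emph{chart} of an abelian group $G$ of order $p^r$ is a bijection $G\to\F_p^r$, not necessarily additive, together with positive integers $\omega_1,\dots,\omega_r$, with the following property. Give weight $\omega_k$ to the variables $U_k,V_k,W_k$, and set $\Omega=(p-1)\sum_k\omega_k$. Then there is a reduced polynomial $P(U,V,W)$ over $\F_p$, of weighted degree at most $\Omega$, such that for all $u,v,w\in G$
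\[
P(u,v,w)=\begin{cases}1&\text{if }u+v+w=0,\\0&\text{otherwise.}\end{cases}
\]
For real $D$, we denote by $M(D)$ the number of reduced monomials in $U_1,\dots,U_r$ of weighted degree at most $D$.
\end{definition}

\begin{example}\label{ex:standard}
The group $\F_p^r$ has a chart with all weights equal to $1$, given by
\[
P=\prod_{k=1}^r\big(1-(U_k+V_k+W_k)^{p-1}\big).
\]
Here $\Omega=(p-1)r$. The sum of $z^{\deg\mu}$ over all reduced monomials $\mu$ in $r$ variables is $(1+z+\dots+z^{p-1})^r$. For $0<z\le1$ this sum is at least $M(xr)z^{xr}$. Consequently,
\begin{equation}\label{eq:count}
M(xr)\le p^{\,rH_p(x)}\qquad\text{for all }x>0.
\end{equation}
\end{example}

\begin{lemma}\label{lem:rank}
Let $G$ be a group with a chart, and let $D\ge0$.
\begin{enumerate}[label=(\alph*)]
\item If $G$ contains a diagonal system of type $(a,b)$, then
\[
\big(a-M(D)\big)\,b\le2M\big((\Omega-D)/2\big).
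\]
\item If moreover $b=a^{t-1}$, and $y\ge1$ satisfies $M(D)\le y$ and $M((\Omega-D)/2)\le y^t$, then $a\le3y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $a>M(D)$. Consider the space of functions $f:I\to\F_p$ such that
\begin{equation}\label{eq:orth}
\sum_{i\in I}f(i)\mu(w_i)=0\quad\text{for every reduced monomial $\mu$ of weighted degree at most }D.
\end{equation}
Its dimension is at least $a-M(D)$. The sum of the vectors of a basis in reduced echelon form is nonzero at every pivot. So we can fix an $f$ satisfying~\eqref{eq:orth} that is nonzero at no fewer than $a-M(D)$ points. Define
\[
R(U,V):=\sum_{i\in I}f(i)\,P(U,V,w_i),
\]
and let $A$ be the square matrix indexed by $I\times J$ with entries $R(u_{i,j},v_{i',j'})$.

By the definition of a diagonal system, $A$ is a diagonal matrix, and its entry at $(i,j)$ is $f(i)$. Hence
\[
\operatorname{rank}A\ge\big(a-M(D)\big)\,b.
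\]

To bound the rank from above, write $P=\sum_\mu P_\mu(U,V)\mu(W)$, where $\mu$ runs over the reduced monomials. The weighted degree of $P_\mu$ is at most $\Omega$ minus that of $\mu$. By~\eqref{eq:orth}, only monomials $\mu$ of weighted degree larger than $D$ contribute to $R$. Thus every monomial $\nu(U)\nu'(V)$ of $R$ is reduced and has weighted degree at most $\Omega-D$, so that $\nu$ or $\nu'$ has weighted degree at most $(\Omega-D)/2$. Grouping the terms accordingly, we obtain
\[
R(U,V)=\sum_\nu\nu(U)F_\nu(V)+\sum_\nu F'_\nu(U)\nu(V)
\]
for suitable polynomials $F_\nu$ and $F'_\nu$, where both sums run over the reduced monomials of weighted degree at most $(\Omega-D)/2$. Each summand contributes to $A$ a matrix of rank at most one. Therefore $\operatorname{rank}A\le2M((\Omega-D)/2)$, and (a) follows.

(b) If $a>3y$, then $(a-M(D))\,a^{t-1}>2y\,(3y)^{t-1}\ge2y^t$, which contradicts (a).
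\end{proof}

\subsection{The bound}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $C$ be an additive code of length $n$ of one of the following kinds.
\begin{enumerate}[label=(\alph*)]
\item $C\subseteq\F_{q^m}^n$ with $m\ge2$, $\dH(C_q)\ge2t+1$ and $W_2(C)\ge2t+2$.
\item $C\subseteq\F_p^n$ with $p$ odd and $\dH(C)\ge2t+2$.
\end{enumerate}
Then
\[
n\le4t\,N(C)^{1/\kappa(p,t)} .
\]
\end{theorem}
\begin{proof}
The claim is clear if $n<t$, so assume $n\ge t$ and let $a=\lfloor n/t\rfloor$. The group of syndromes is an $\F_p$-vector space, say $\F_p^r$, of order $N=N(C)$. By Proposition~\ref{prop:subfield} or Proposition~\ref{prop:cyclic}, it contains a diagonal system of type $(a,a^{t-1})$. We use the chart of Example~\ref{ex:standard}.

Fix $x\in(0,p-1)$. Let $\kappa_x$ be the minimum that appears in Definition~\ref{def:kappa}, and set $D=xr$ and $y=N^{1/\kappa_x}\ge1$. By~\eqref{eq:count},
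\[
M(D)\le N^{H_p(x)}\le y,\qquad M\big((\Omega-D)/2\big)\le N^{H_p((p-1-x)/2)}\le y^t .
\]
Lemma~\ref{lem:rank}(b) gives $a\le3y$. Hence $n<t(a+1)\le4t\,N^{1/\kappa_x}$. Taking the supremum of $\kappa_x$ over $x$ completes the proof.
\end{proof}

The hypotheses in (a) concern only words with zero or two roof entries. This gives a bound in the subfield metric.

\begin{corollary}\label{cor:subfield}
Let $m\ge2$ and $\lambda\ge1$. If $C\subseteq\F_{q^m}^n$ is additive and $\dl(C)>2t-1+2\lambda$, then $N(C)\ge(n/4t)^{\kappa(p,t)}$.
\end{corollary}
\begin{proof}
A word of $\F_q^n$ of Hamming weight at most $2t$ has $\lambda$-weight at most $2t$. A word with $\rho(c)=2$ and $\wtH(c)\le2t+1$ has $\lambda$-weight at most $2t-1+2\lambda$. Thus $C$ contains no nonzero word of either kind, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

\section{Codes of even distance in the Hamming metric}\label{sec:hamming}

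\subsection{Linear and additive codes over fields}

\begin{corollary}\label{cor:hamming}
Let $q\ge3$ be a power of $p$. Every additive code $C\subseteq\F_q^n$ with $\dH(C)\ge2t+2$ satisfies $N(C)\ge(n/4t)^{\kappa(p,t)}$. In particular, every linear $[n,k,\ge2t+2]_q$ code satisfies
\[
n-k\ge\kappa(p,t)\log_q\frac{n}{4t},
\]
and $\clin(q,2t+2)\ge\kappa(p,t)>t$.
\end{corollary}
\begin{proof}
If $q=p$, then $p$ is odd and we use Theorem~\ref{thm:main}(b). Otherwise we use Theorem~\ref{thm:main}(a), with $\F_p$ as the subfield. The strict inequality is Lemma~\ref{lem:kappa}.
\end{proof}

The next statement translates this into finite geometry and design theory. In part (a) the counting bound has exponent $1/t$, as in~\cite{TW}. In part (b) the Rao bound has order $n^t$.

\begin{corollary}
Let $q\ge3$ be a power of $p$, and let $n\ge2t+1$.
\begin{enumerate}[label=(\alph*)]
\item If any $2t+1$ among $n$ points of $\mathrm{PG}(r-1,q)$ are linearly independent, then $n\le4t\,q^{r/\kappa(p,t)}$.
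\item A linear orthogonal array over $\F_q$ with $n$ factors and strength $2t+1$ has at least $(n/4t)^{\kappa(p,t)}$ runs.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), the points are the columns of a parity-check matrix of a code with distance at least $2t+2$ and index at most $q^r$. In (b), the runs form a linear code whose dual has distance at least $2t+2$, and the index of the dual is the number of runs. In both cases we apply Corollary~\ref{cor:hamming}.
\end{proof}

\subsection{Other alphabets}\label{subsec:groups}

The field structure of the alphabet is not essential. The only additional case that we have to treat is $\Z/4\Z$.

\begin{theorem}\label{thm:groups}
Let $V$ be a finite abelian group with $|V|\ge3$. There is a constant $\kappa>t$, depending only on $V$ and $t$, such that every additive code $C\subseteq V^n$ with $\dH(C)\ge2t+2$ satisfies $N(C)\ge(n/4t)^\kappa$.
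\end{theorem}
\begin{proof}
The group $V$ has a subgroup $V_0$ isomorphic to $\Z/p\Z$ with $p$ odd, to $(\Z/2\Z)^2$, or to $\Z/4\Z$. The code $C_0=C\cap V_0^n$ has distance at least $2t+2$. The group $G=V_0^n/C_0$ embeds in $V^n/C$, so $|G|\le N(C)$. In the first two cases $V_0$ is the additive group of $\F_p$ or of $\F_4$, and Corollary~\ref{cor:hamming} applies to $C_0$.

Suppose that $V_0=\Z/4\Z$. Then $G$ is a product of copies of $\Z/2\Z$ and $\Z/4\Z$, of order $2^r$, say. We may assume that $n\ge t$. By Proposition~\ref{prop:cyclic}, $G$ contains a diagonal system of type $(a,a^{t-1})$, with $a=\lfloor n/t\rfloor$. This group is not trivial, because $\eps_1\notin C_0$, so $r\ge1$.

Let us construct a chart of $G$. To a factor $\Z/2\Z$ we attach one coordinate of weight $1$ and the polynomial $1+U+V+W$. In a factor $\Z/4\Z$ we write $u=u_0+2u_1$ with binary digits $u_0,u_1$, which receive weights $1$ and $2$. The carry in the sum of three binary digits is $u_0v_0+u_0w_0+v_0w_0$ modulo $2$. Hence the indicator of $u+v+w=0$ in this factor is
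\[
(1+U_0+V_0+W_0)(1+U_1+V_1+W_1+U_0V_0+U_0W_0+V_0W_0),
\]
which has weighted degree $3$. We multiply these polynomials over all factors and replace each square $X^2$ by $X$. This changes no value and does not increase the weighted degree. The result is a chart with all weights in $\{1,2\}$.

Let $x=x_t$ be as in Lemma~\ref{lem:kappa}, and set $D=xr$ and $\eta=x^2/(8\ln2)<1/2$. The weighted degree of a monomial is at least its degree. So~\eqref{eq:count} and Lemma~\ref{lem:kappa} give $M(D)\le|G|^{1/(2t)}$. The weighted degree of a uniformly random reduced monomial has mean $\Omega/2$, and it is a sum of $r$ independent variables with values in intervals of length at most $2$. By~\eqref{eq:hoeff2},
\[
M\big((\Omega-D)/2\big)\le2^r\exp\Big(-\frac{2(xr/2)^2}{4r}\Big)=|G|^{1-\eta}.
\]
Thus Lemma~\ref{lem:rank}(b) applies with $y=|G|^{(1-\eta)/t}$, and it gives $n<t(a+1)\le4ty$. The theorem follows with $\kappa=t/(1-\eta)$.
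\end{proof}

The statement is false for $|V|=2$, since extended binary BCH codes of designed distance $2t+2$ have index at most $2n^t$~\cite{MS}.

\section{Stabilizer codes and comparison with known bounds}\label{sec:quantum}

\subsection{Stabilizer codes}

We recall the description in~\cite{KKKS}. An $[[n,k]]_q$ stabilizer code $Q$ corresponds to additive codes $S\subseteq C\subseteq\F_{q^2}^n$ with $|S|=q^{n-k}$ and $|C|=q^{n+k}$, where $C$ is the trace-alternating dual of $S$. In particular $N(C)=q^{n-k}$. The minimum distance of $Q$ is the least Hamming weight in $C\setminus S$ if $k>0$, and in $C\setminus\{0\}$ if $k=0$. Replacing the Hamming weight by $\wtl$ defines $\dl(Q)$, as in~\cite{GHRS}. In both cases, every word of $C$ of $\lambda$-weight less than $\dl(Q)$ belongs to $S$.

For pure codes of distance $2t+2$, the quantum Hamming bound~\cite{KKKS} gives $n-k\ge t\log_qn-O(1)$. The next theorem improves the coefficient and does not require purity. Since the alphabet of $C$ is $\F_{q^2}$, it includes $q=2$.

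\begin{theorem}\label{thm:quantum}
Let $q=p^h$ and $\lambda\ge1$, and let $Q$ be an $[[n,k]]_q$ stabilizer code with $\dl(Q)>2t-1+2\lambda$. Then
\[
n\le4t\,q^{(n-k)/\kappa(p,t)}+(2t+1)\,h\,(n-k).
\]
In particular, for fixed $q$ and $t$, every stabilizer code of minimum distance at least $2t+2$ satisfies
\[
n-k\ge\kappa(p,t)\log_qn-O(1).
\]
\end{theorem}
\begin{proof}
Let $S_0$ be the $\F_p$-span of the words of $S$ of Hamming weight at most $2t+1$. It has a basis consisting of such words, with at most $\dim_{\F_p}S=h(n-k)$ elements. Let $T$ be the union of their supports. Then $|T|\le(2t+1)h(n-k)$, and every word of $S_0$ is supported in $T$.

We may assume that $|T|<n$. Let $C'$ be the code obtained by shortening $C$ at $T$, that is, the set of words of $C$ that vanish on $T$, regarded as a code of length $n-|T|$. Its group of syndromes embeds in that of $C$, so $N(C')\le q^{n-k}$.

Let $c\in C$ vanish on $T$, and suppose that either $\rho(c)=0$ and $\wtH(c)\le2t$, or $\rho(c)=2$ and $\wtH(c)\le2t+1$. Then $\wtl(c)\le2t-1+2\lambda<\dl(Q)$, so $c\in S$. Since its Hamming weight is at most $2t+1$, we get $c\in S_0$. Thus $c$ is supported in $T$, and $c=0$.

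This shows that $\dH(C'_q)\ge2t+1$ and $W_2(C')\ge2t+2$. Theorem~\ref{thm:main}(a), with $m=2$, gives $n-|T|\le4t\,q^{(n-k)/\kappa(p,t)}$, which proves the first inequality. For the second one, take $\lambda=1$ and note that $n-k$ is bounded by a constant multiple of $q^{(n-k)/\kappa(p,t)}$.
\end{proof}

\subsection{Values of the coefficient}

Every choice of $x$ in Definition~\ref{def:kappa} gives a lower bound for $\kappa(p,t)$. Table~\ref{tab:kappa} lists some of these bounds, rounded down, with the values of $x$ that produce them. Each row of bounds applies to all powers of the corresponding prime, except to classical binary codes.

\begin{table}[ht]
\centering
\caption{Lower bounds for the redundancy coefficient at distance $2t+2$.}\label{tab:kappa}
\begin{tabular}{@{}lcccc@{}}
\toprule
distance $2t+2$ & $4$ & $6$ & $8$ & $10$\\
\midrule
sphere-packing coefficient & $1$ & $2$ & $3$ & $4$\\
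\midrule
$\kappa(2,t)\ge$ & $1.088$ & $2.017$ & $3.008$ & $4.004$\\
value of $x$ & $1/3$ & $0.1085$ & $0.061$ & $0.041$\\
\midrule
$\kappa(3,t)\ge$ & $1.084$ & $2.014$ & $3.006$ & $4.003$\\
value of $x$ & $2/3$ & $0.205$ & $0.11$ & $0.075$\\
\bottomrule
\end{tabular}
\end{table}

\begin{example}
Let $p=2$, $t=2$ and $x=0.1085$. Then $H_2(x)<0.4954$ and $H_2((1-x)/2)<0.9915$, so $\kappa(2,2)>2.017$. Hence every $[[n,k,6]]_2$ stabilizer code has $n-k\ge2.017\log_2n-O(1)$. Combining the table with the constructions collected in~\cite[Section~II]{YD}, we also obtain
\[
\clin(3,5)=2<2.014\le\clin(3,6)\le\tfrac52,\qquad
\clin(4,5)=2<2.017\le\clin(4,6)\le\tfrac{17}6 .
\]
Thus, over $\F_3$ and $\F_4$, detecting a third error costs an optimal double-error-correcting linear code a number of extra checks of order $\log n$. Over $\F_2$ it costs one check.
\end{example}

\begin{remark}
We close with the limits of these results.

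(1) \emph{Odd distances.} The analogous statement is false for $d=3$, and for $d=5$ when $q\in\{3,4\}$. The quaternary codes of distance $5$ also show that, for $t=2$, the hypothesis $W_2(C)\ge2t+2$ of Theorem~\ref{thm:main}(a) cannot be lowered to $2t+1$. We do not know whether~\eqref{eq:hamming} is an equality in the remaining odd cases.

(2) \emph{Additivity.} The codes of Yekhanin~\cite{Yek} attain the coefficient $1$ at distance $4$, so additivity cannot be dropped for $t=1$. For $t\ge2$ our argument says nothing about codes that are not additive.

(3) \emph{Size of the gain.} The difference $\kappa(p,t)-t$ is small, and our inequalities improve on the sphere-packing bound only for extremely long codes. They decide whether the sphere-packing exponent can be attained at even distance. The exact value of $\clin(q,2t+2)$ for $q\ge3$ remains open.
\end{remark}

\section*{Statements and declarations}

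\subsection*{Use of generative AI}
This paper was written by a large language model. No proof relies on a computer calculation. The entries of Table~\ref{tab:kappa} can be checked by substituting the listed values of $x$ in Definition~\ref{def:kappa}.

\begin{thebibliography}{99}

\bibitem{Bennett}
M.~Bennett.
\newblock Bounds on sizes of generalized caps in $AG(n,q)$ via the {C}root--{L}ev--{P}ach polynomial method.
\newblock {\em J. Combin. Theory Ser. A}, 168, 2019.

\bibitem{BCC}
J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, E.~Naslund, W.~F. Sawin, and C.~Umans.
\newblock On cap sets and the group-theoretic approach to matrix multiplication.
\newblock {\em Discrete Anal.}, Paper No. 3, 2017.

\bibitem{CVZ}
M.~Christandl, P.~Vrana, and J.~Zuiddam.
\newblock Universal points in the asymptotic spectrum of tensors.
\newblock {\em J. Amer. Math. Soc.}, 36(1):31--79, 2023.

\bibitem{CFSZ}
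D.~Conlon, J.~Fox, B.~Sudakov, and Y.~Zhao.
\newblock The regularity method for graphs with few 4-cycles.
\newblock {\em J. Lond. Math. Soc.}, 104(5), 2021.

\bibitem{CLP}
E.~Croot, V.~F. Lev, and P.~P. Pach.
\newblock Progression-free sets in $\Z_4^n$ are exponentially small.
\newblock {\em Ann. of Math.}, 185(1):331--337, 2017.

\bibitem{Dumer}
I.~Dumer.
\newblock Nonbinary double-error-correcting codes designed by means of algebraic varieties.
\newblock {\em IEEE Trans. Inform. Theory}, 41(6):1657--1666, 1995.

\bibitem{DZ}
I.~Dumer and V.~A. Zinoviev.
\newblock Some new maximal codes over $GF(4)$.
\newblock {\em Problems Inform. Transmission}, 14(3), 1978.

\bibitem{EG}
J.~S. Ellenberg and D.~Gijswijt.
\newblock On large subsets of $\F_q^n$ with no three-term arithmetic progression.
\newblock {\em Ann. of Math.}, 185(1):339--343, 2017.

\bibitem{GHRS}
C.~Galindo, F.~Hernando, D.~Ruano, and R.~San-Jos\'e.
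\newblock Asymmetric quantum codes in the subfield metric.
\newblock {\em ArXiv 2611.37843}, 2026.

\bibitem{GHW}
M.~Grassl, A.-L. Horlemann, and V.~Weger.
\newblock The subfield metric and its application to quantum error correction.
\newblock {\em J. Algebra Appl.}, 23(7):Paper No. 2550063, 2024.

\bibitem{HTT}
K.~Haymaker, M.~Tait, and C.~Timmons.
\newblock Hypergraphs of girth 5 and 6 and coding theory.
\newblock {\em ArXiv 2404.01839}, 2024.

\bibitem{Hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KKKS}
A.~Ketkar, A.~Klappenecker, S.~Kumar, and P.~K. Sarvepalli.
\newblock Nonbinary stabilizer codes over finite fields.
\newblock {\em IEEE Trans. Inform. Theory}, 52(11):4892--4914, 2006.

\bibitem{MS}
F.~J. MacWilliams and N.~J.~A. Sloane.
\newblock {\em The theory of error-correcting codes}.
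\newblock North-Holland, Amsterdam, 1977.

\bibitem{TW}
M.~Tait and R.~Won.
\newblock Improved bounds on sizes of generalized caps in $AG(n,q)$.
\newblock {\em SIAM J. Discrete Math.}, 35(1), 2021.

\bibitem{Tao}
T.~Tao.
\newblock A symmetric formulation of the {C}root--{L}ev--{P}ach--{E}llenberg--{G}ijswijt capset bound.
\newblock Blog post, 2016.

\bibitem{Yek}
S.~Yekhanin.
\newblock Nonlinear fixed-distance codes via real lifts of moment configurations.
\newblock {\em ArXiv 2610.19960}, 2026.

\bibitem{YD}
S.~Yekhanin and I.~Dumer.
\newblock Long nonbinary codes exceeding the {G}ilbert--{V}arshamov bound for any fixed distance.
\newblock {\em IEEE Trans. Inform. Theory}, 50(10), 2004. ArXiv cs/0406039.

\end{thebibliography}

\end{document}
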